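# Sharp unconditional uniqueness for the Hardy–Hénon and Fujita heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $d\ge3$ we give a necessary and sufficient condition for unconditional uniqueness of mild solutions of $\partial_tu-\Delta u=|x|^\gamma|u|^{p-1}u$ in weighted Lorentz spaces. This extends and completes theorems of Chikami, Ikeda, Taniguchi and Tayachi. In critical spaces, the threshold $r=p-1$ for the Lorentz index, known at the Serrin exponent, holds on the whole interval between the Fujita and Serrin exponents. In supercritical spaces, uniqueness fails for every power above the Fujita exponent, including those at and beyond the Joseph–Lundgren exponent.

## 1. Introduction

Let $d\ge3$, $\gamma>-2$ and $p>1$. We study
$$\partial_tu-\Delta u=b\,f(u),\qquad b(x)=|x|^\gamma,\quad f(u)=|u|^{p-1}u,\quad x\in\mathbb R^d.$$
Put
$$m=\frac{2+\gamma}{p-1},\qquad p_F=1+\frac{2+\gamma}d,\qquad p^*=\frac{d+\gamma}{d-2},\qquad p_S=\frac{d+2+2\gamma}{d-2}.$$
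Then $p>p_F$ means $m<d$, and $p>p^*$ means $m<d-2$.

The space $X=L^{q,r}_s$ has quasi-norm $\||x|^sg\|_{L^{q,r}}$. Set $h=s+d/q$. For the scaling $\lambda^mu(\lambda^2t,\lambda x)$, the space is subcritical if $h<m$, critical if $h=m$, and supercritical if $h>m$.

Let $G_t$ be the heat kernel and $\mathcal GF(t)=\int_0^te^{(t-\sigma)\Delta}F(\sigma)\,d\sigma$. We also apply $\mathcal G$ to measures. As in [6], a *mild solution* satisfies
$$u=e^{t\Delta}u_0+\mathcal G[bf(u)]\quad\text{for a.e. }(t,x).$$
This includes absolute convergence of the integral almost everywhere. *Unconditional uniqueness* means that each datum has at most one mild solution in $C([0,T];X)$. By scaling, this property does not depend on $T$.

### Previous results

Let $\gamma=0$ and $q_c=d(p-1)/2$. Weissler [17] and Brezis–Cazenave [3] proved uniqueness in $C([0,T];L^q)$ for $q\ge\max(q_c,p)$, except when $q=q_c=p$. In that case it fails, by Terraneo [15] and Matos–Terraneo [14]. Torebek [16] recently proved failure at the other endpoint $q=q_c=1$.

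For general $\gamma$, with $s\ge\gamma/(p-1)$, $p\le q<\infty$ and $r<\infty$, Chikami, Ikeda, Taniguchi and Tayachi [6, Theorems 1.2, 1.3, 1.6] proved the following.

* **(K1)** Uniqueness holds if $0<h<m$ and $h\le(d+\gamma)/p$, provided $r\le p$ when $h=(d+\gamma)/p$ or $q=p$.
* **(K2)** If $h=m$, uniqueness holds for $p>p^*$, and for $p=p^*$ with $r\le p-1$.
* **(K3)** If $h=m$, $p=p^*$ and $r>p-1$, uniqueness fails for every datum.

Hatano and Ikeda [11] obtained uniqueness in Herz spaces, again for $q\ge p$ and $h\le(d+\gamma)/p$.

In supercritical spaces, rapidly decaying self-similar solutions give non-uniqueness for $p_F<p<p_S$. See Haraux–Weissler [10] and [6, Proposition 1.9]; the profiles are constructed for all $\gamma>-2$ in [12]. For $\gamma=0$, Glogić, Hofmanová, Lange and Luongo [8] reached $p_F<p<p_{JL}$, where $p_{JL}=1+4/(d-4-2\sqrt{d-1})$ for $d\ge11$ and $p_{JL}=\infty$ otherwise. They also showed that the unstable radial expanders used in their proof do not exist for $p\ge p_{JL}$.

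### New results

In Theorems 1–3 we assume
$$1<q<\infty,\qquad 0<r<\infty,\qquad s\ge\frac{\gamma}{p-1},\qquad 0<h<d.$$

**Theorem 1 (classification).** *If $h=m$, $p>p^*$ and $s<0$, assume also $q>p$. Unconditional uniqueness holds in $C([0,T];L^{q,r}_s)$ if and only if*
$$h<m,\qquad\text{or}\qquad h=m\ \text{ and }\ \big(p>p^*\ \text{ or }\ r\le p-1\big).$$
*In particular, for $\gamma=0$ and $1<q<\infty$, it holds in $C([0,T];L^q)$ exactly when $q>q_c$ or $q=q_c>p$.*

The new ingredients are the next three theorems.

**Theorem 2 (uniqueness).**

1. *If $h<m$, mild solutions are unique in $L^\infty(0,T;L^{q,\infty}_s)$.*
2. *If $h=m$ and $r\le p-1$, they are unique in $C([0,T];X)$.*

This removes the restrictions $q\ge p$, $h\le(d+\gamma)/p$ and $r\le p$. In particular, the auxiliary condition in [6, Proposition 1.5] is unnecessary for $d\ge3$.

**Theorem 3 (critical non-uniqueness).** *Let $h=m$, $p_F<p<p^*$ and $r>p-1$. The zero datum has a continuum of nonnegative mild solutions in $C([0,T];X)$. If also $s\ge0$ and $r\ge1$, every $u_0\in X$ has a continuum of mild solutions in $C([0,T];X)$ for some $T>0$.*

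**Theorem 4 (supercritical non-uniqueness for all powers).** *Let $p>p_F$. There is a real, compactly supported $u_0$, smooth away from $0$, with a continuum of mild solutions on $[0,1]$. They are continuous away from $(t,x)=(0,0)$ and satisfy*
$$|u(t,x)|\le C(|x|+\sqrt t)^{-m}e^{-|x|}.\tag{1}$$
*They belong to $C([0,1];L^{q,r}_s)$ for all $1\le q\le\infty$ and $0<r\le\infty$ with $h>m$ (where $r=\infty$ if $q=\infty$). They belong to $L^\infty(0,1;L^{q,\infty}_s)$ when $h=m$.*

Theorem 4 settles the range $p\ge p_{JL}$ left open by [8]. Its datum is non-radial and changes sign. We make no claim about nonnegative solutions in that range.

### Two standard facts

Write $\Sigma=[0,1]\times(\mathbb R^d\setminus\{0\})$.

**(H)** If $1<q_1<q_2<\infty$ and $0<s+d/q_i<d$, then
$$\|e^{t\Delta}g\|_{L^{q_2,\infty}_s}\le Ct^{-\frac d2(1/q_1-1/q_2)}\||x|^sg\|_{L^{q_1}}.$$
Under the assumptions of Theorems 1–3, $e^{t\Delta}$ is bounded and strongly continuous on $X$. See [6, Proposition 3.1 and Appendix A].

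**(C)** If $F$ is integrable on $[0,1]\times B_1$ and bounded on each set $\{|x|\ge\rho\}$, $\rho>0$, then $\mathcal GF\in C(\Sigma)$. If $v\in C(\Sigma)$, $|v|\le Z(x)$ and $\|Z1_{\{|x|\notin[1/n,n]\}}\|_X\to0$, then $v\in C([0,1];X)$. The last limit holds for every $Z\in X$ when $q,r<\infty$.

## 2. Proof of Theorem 2

We use the Brownian bridge form of the Kato condition, as in [2]. For $0\le\sigma<t<t_0$ put $\tau=(t-\sigma)(t_0-t)/(t_0-\sigma)$. Completing the square gives
$$G_{t_0-t}(x_0-x)G_{t-\sigma}(x-y)=G_{t_0-\sigma}(x_0-y)\,G_\tau(x-\bar x),$$
with $\bar x$ independent of $x$. For $V\ge0$ define
$$k(V;\sigma,t_0)=\int_\sigma^{t_0}\|e^{\tau\Delta}V(t)\|_\infty\,dt,\qquad k_T(V)=\sup_{0\le\sigma<t_0\le T}k(V;\sigma,t_0).$$
Then
$$\int_\sigma^{t_0}\!\!\int G_{t_0-t}(x_0-x)V(t,x)G_{t-\sigma}(x-y)\,dx\,dt\le k(V;\sigma,t_0)\,G_{t_0-\sigma}(x_0-y).\tag{2}$$
Hence, if $W=e^{t\Delta}g$ with $g\ge0$, or $W=\mathcal G\mu$ with $\mu\ge0$,
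$$\mathcal G[VW]\le k_T(V)\,W\qquad(t\le T).\tag{3}$$

**Lemma 5.** *Let $Y=L^{\tilde q,\infty}_{\tilde s}$, with $1<\tilde q\le\infty$, $\tilde s\ge\gamma/(p-1)$ and $\delta:=\frac{p-1}2(m-\tilde s-d/\tilde q)>0$. Put $V=b|v|^{p-1}$ and $\alpha(t)=t^\delta\|v(t)\|_Y^{p-1}$. Then*
$$k(V;\sigma,t_0)\le C(t_0-\sigma)^\delta\|v\|_{L^\infty_tY}^{p-1},\qquad k_T(V)\le C\sup_{(0,T)}\alpha+C\int_0^T\alpha\,\frac{dt}t .$$

*Proof.* Write $V=|x|^{\gamma-(p-1)\tilde s}(|x|^{\tilde s}|v|)^{p-1}$. By Hölder's inequality, $\|V(t)\|_{L^{\varrho,\infty}}\le C\|v(t)\|_Y^{p-1}$, where $d/\varrho=2-2\delta\in[0,2)$. Thus $\|e^{\tau\Delta}V(t)\|_\infty\le C\tau^{\delta-1}\|v(t)\|_Y^{p-1}$. Since $2\tau\ge\min(t-\sigma,t_0-t)$,
$$k(V;\sigma,t_0)\le C\int_\sigma^{t_0}\big[(t-\sigma)^{\delta-1}+(t_0-t)^{\delta-1}\big]t^{-\delta}\alpha(t)\,dt.$$
This gives the first bound. For the second, the first term is at most $C\alpha/t$ when $t>2\sigma$, and the second is at most $C\alpha/t$ when $t<t_0/2$. The remaining ranges contribute at most $C\sup\alpha$. ∎

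**Proof of part 1.** Let $u_1,u_2$ have the same datum. Put $F=b|f(u_1)-f(u_2)|$ and $V=pb(|u_1|+|u_2|)^{p-1}$. Almost everywhere, $|u_1-u_2|\le\mathcal GF<\infty$, and so $F\le V\mathcal GF$.

If $F=0$ for $t<t_1$, then (2) and Lemma 5 give $\mathcal GF(t)\le C(t-t_1)^\delta\mathcal GF(t)$. So $F$ vanishes on a further interval of fixed length. Starting from $t_1=0$, we obtain $u_1=u_2$. ∎

For part 2 we may assume $r=p-1$, because Lorentz spaces increase with $r$.

**Lemma 6.** *Let $h=m$, $r=p-1$, $g\in X$ and $V_g=b\,(e^{t\Delta}|g|)^{p-1}$. Then $k_T(V_g)\le C\|g\|_X^{p-1}$ for all $T$, and $k_T(V_g)\to0$ as $T\to0$.*

*Proof.* For small $\varepsilon>0$ let $1/q_0=1/q+\varepsilon$, $1/q_1=1/q-\varepsilon$ and $1/\tilde q=1/q-2\varepsilon$. Let $\mathcal K(\lambda)$ be the $K$-functional of $|x|^s|g|$ for the couple $(L^{q_0},L^{q_1})$. By (H),
$$t^{d\varepsilon}\|e^{t\Delta}|g|\|_{L^{\tilde q,\infty}_s}\le C\lambda^{-1/2}\mathcal K(\lambda),\qquad\lambda=t^{d\varepsilon}.$$
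Since $(L^{q_0},L^{q_1})_{1/2,r}=L^{q,r}$ [1, Theorem 5.3.1],
$$\int_0^\infty\big(\lambda^{-1/2}\mathcal K(\lambda)\big)^{p-1}\frac{d\lambda}\lambda\le C\|g\|_X^{p-1}.$$
As $\mathcal K$ is nondecreasing, $(\lambda^{-1/2}\mathcal K(\lambda))^{p-1}$ is bounded by a constant times the part of this integral over $[\lambda,2\lambda]$. Now apply the second bound of Lemma 5 with $\tilde s=s$. ∎

**Proof of part 2.** By (3) and Lemma 6, for small $T$ the Duhamel map is a contraction on $\{|v|\le2e^{t\Delta}|u_0|\}$, in the supremum norm weighted by $e^{t\Delta}|u_0|$. Its fixed point $\bar u$ satisfies
$$|\bar u-e^{t\Delta}u_0|\le2^pk_t(V_{u_0})\,e^{t\Delta}|u_0|.$$
(If $u_0=0$, take $\bar u=0$.) Hence $\bar u(t)\to u_0$ in $X$ as $t\to0$.

Let $u\in C([0,T];X)$ be any mild solution with datum $u_0$. Put $w=u-\bar u$ and $F=b(f(u)-f(\bar u))$. Then $\|w(t)\|_X\to0$ as $t\to0$, and almost everywhere
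$$w=\mathcal GF,\qquad \mathcal G|F|<\infty,\qquad |F|\le Cb|w|^p+CV_{u_0}|w|.$$

Fix $(t,x)$ at which the first two relations hold. The function
$$\phi(\sigma)=\int_0^\sigma e^{(t-\sigma')\Delta}F(\sigma')(x)\,d\sigma'$$
is absolutely continuous, with $\phi(0)=0$ and $\phi(t)=w(t,x)$. By Fubini's theorem, $\phi(\sigma)=e^{(t-\sigma)\Delta}w(\sigma)(x)$ for a.e. $\sigma$. The chain rule gives
$$b|w(t,x)|^p\le pb\int_0^t|\phi|^{p-1}|\phi'|\,d\sigma\le p\int_0^tV_{w(\sigma)}(t-\sigma,x)\;e^{(t-\sigma)\Delta}|F(\sigma)|(x)\,d\sigma .$$

Apply $\mathcal G$. For each fixed $\sigma$, use (2) and Lemma 6 with the potential $V_{w(\sigma)}(t-\sigma,x)$. This yields
$$\mathcal G[b|w|^p](t)\le C\sup_{\sigma<t}\|w(\sigma)\|_X^{p-1}\;\mathcal G|F|(t).$$
Together with (3),
$$\mathcal G|F|(t)\le C\Big(\sup_{\sigma<t}\|w(\sigma)\|_X^{p-1}+k_t(V_{u_0})\Big)\mathcal G|F|(t).$$
The bracket tends to $0$ with $t$, so $u=\bar u$ for a short time.

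Finally, a mild solution in $C([0,T];X)$ can be restarted at any time. Indeed, for a.e. $(t,x)$ the identity
$$e^{(t-\sigma)\Delta}u(\sigma)(x)=e^{t\Delta}u_0(x)+\int_0^\sigma e^{(t-\sigma')\Delta}[bf(u(\sigma'))](x)\,d\sigma'$$
holds for a.e. $\sigma<t$, and then for all $\sigma<t$ by continuity. Restarting at the end of the maximal interval on which two solutions agree finishes the proof. ∎

## 3. Proof of Theorem 3

We start from a source placed at $x=0$. Concentrating it into short pulses makes the nonlinearity generate part of its mass, so a weaker source has nearly the same effect. Repeating this removes the source altogether. Concentration in time is familiar from convex integration [5]. The final perturbation step follows the scheme of [14, 15].

Let $D=d-m\in(0,2)$, and put
$$\lambda(\rho)=\min(\rho^{2-D},\rho^{-D}),\qquad \chi(x)=|x|^{-m}\lambda(|x|)=\min(|x|^{2-d},|x|^{-d}).$$
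Let $\nu=\min(D(p-1),\frac12)$. Fix $\frac12<\kappa'<\kappa<d-2$ so close to $d-2$ that
$$d-2-\kappa'<(2-D)(p-1),\qquad D(d-2-\kappa)<\nu(2-D).\tag{4}$$
Set $\psi=|x|^{-\kappa}\langle x\rangle^{\kappa-m-D/2}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. Since $b\chi^p=|x|^{-2}\lambda(|x|)^{p-1}\chi$, we have
$$b\chi^p\in L^1,\qquad b\chi^p\le|x|^{-2-\kappa'},\qquad b\chi^p=o(|x|^{-2}\psi)\ \text{ as }|x|\to0\text{ or }\infty.\tag{5}$$

**Proposition 7.** *For each small $\varepsilon>0$ there are $S\in C(\Sigma)$, $e$ and $Z$ such that*
$$S=\mathcal G[bS^p+e],\qquad bS^p+e\ge0,\qquad |e|\le C|x|^{-2}\psi,\qquad 0\le S\le Z(x).$$
*Here $Z\in X$, $Z\le C\varepsilon|x|^{-m}$, and $Z\le C\psi$ for $|x|\ge1$, with $C$ independent of $\varepsilon$. Moreover, $S/\psi$ is unbounded in every neighbourhood of $(0,0)$.*

*Proof.* **Step 1: one pulse.** Let $\Gamma=\mathcal G[1_{[0,1)}(t)\delta_0(x)]$. Then $\Gamma\le C\chi$, and $\Gamma\le CG_t$ for $t\ge2$. By (5) and $p>p_F$, it follows that $\int_0^\infty\!\int b\Gamma^p<\infty$.

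Apply Lemma 5 to $v=\Gamma$, with $\tilde q=\infty$ and $\max(d-2,\frac\gamma{p-1})\le\tilde s<m$. Here $\alpha(t)\le Ct^\delta(1+t)^{-\delta-(p-1)D/2}$. So (3) gives $\mathcal G[b\Gamma^p]\le C\Gamma$ for all $t>0$.

For small $\theta>0$, monotone iteration therefore produces
$$P=\theta\Gamma+\mathcal G[bP^p],\qquad\theta\Gamma\le P\le2\theta\Gamma.$$
The source of $P$ has finite total mass
$$M=\theta+\int_0^\infty\!\!\int bP^p\ge\theta(1+c\theta^{p-1}).$$

**Step 2: the iteration.** Put $\theta_n=\varepsilon(n+1)^{-1/(p-1)}$. At stage $n$ we have $g_n=A_n1_{E_n}$, where $A_n>0$ and $E_n\subset[0,1)$ is a finite union of disjoint intervals of equal length, the first starting at $0$. We also have $0\le F_n\le C_nb\chi^p$. Define
$$\Gamma_n=\mathcal G[g_n\delta_0],\qquad S_n=\Gamma_n+\mathcal GF_n,\qquad e_n=F_n-bS_n^p.$$
We maintain $S_n\le C_n\chi$, and $S_n\in C(\Sigma)$ by (C). Start with $g_0=\varepsilon1_{[0,1)}$ and $F_0=0$.

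Take $P$ and $M$ from Step 1 with $\theta=\theta_n$. Divide $E_n$ into intervals $[t_k,t_k+\tau)$, and define $\ell$ by
$$M\ell^D=A_n\tau.$$
We will take $\tau$ small; the constants $C_n$ do not depend on it. Since $D<2$, we may assume $2\ell^2\le\tau$. Put
$$P_k=\ell^{-m}P\big((t-t_k)/\ell^2,\,x/\ell\big),$$
extended by zero for $t\le t_k$, and set
$$g_{n+1}=\theta_n\ell^{D-2}\sum_k1_{[t_k,t_k+\ell^2)},\qquad F_{n+1}=F_n+\sum_kbP_k^p.$$
By scaling, $S_{n+1}=\sum_kP_k+\mathcal GF_n$. Also
$$\|g_{n+1}\|_1\le\frac{\|g_n\|_1}{1+c\theta_n^{p-1}},\qquad P_k\le C\theta_n|x|^{-m}\lambda(|x|/\ell)\le C_n\tau|x|^{-d}.\tag{6}$$
The inductive bounds therefore persist.

At time $t$, let $P_*$ be the pulse that started most recently, and let $B=\sum'P_k$ be the sum of the earlier ones. The $j$-th earlier pulse has $t-t_k\ge j\tau$, so it is at most $C_n\tau G_{t-t_k}\le C_n\tau(|x|^2+j\tau)^{-d/2}$. Summing, and also using (6), we get
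$$B\le C_n(|x|+\sqrt\tau)^{2-d},\qquad B\le C_n\chi.\tag{7}$$

We claim that
$$B\to\Gamma_n\quad\text{locally uniformly on }\Sigma\text{ as }\tau\to0.\tag{8}$$
The source of $P_k$ is a rescaled copy of a fixed finite measure. It concentrates at $(t_k,0)$ and has mass $A_n\tau$. Hence the sum of these sources converges to $g_n\delta_0$, uniformly against test functions with bounded supremum and Lipschitz norms.

For $|x|\ge\rho$, the kernel $1_{\sigma<t}G_{t-\sigma}(x-y)$ is such a test function on $\{|y|\le\rho/2\}$. On $\{|y|>\rho/2\}$, the summed sources have density $O(\tau^{p-1})$ by (6). Since $P_*\to0$ locally uniformly on $\Sigma$, (8) follows.

**Step 3: the new error.** We show that
$$\sup_\Sigma\frac{|e_{n+1}-e_n|}{|x|^{-2}\psi}\to0\qquad(\tau\to0).\tag{9}$$
Put $Y=B+\mathcal GF_n$, so that $S_{n+1}=P_*+Y$. Then
$$|e_{n+1}-e_n|\le b\sum{}'P_k^p+b|S_n^p-Y^p|+CbY^{p-1}\min(P_*,Y)+CbP_*^{p-1}Y.$$
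By (6)–(8), the first three terms are at most $C_nb\chi^p$ and tend to $0$ locally uniformly. By (5), they satisfy (9).

For the last term it suffices to show that $\lambda(|x|/\ell)^{p-1}Y/\psi\to0$ uniformly. This is clear for $|x|\ge1$. For $|x|\le1$, (5) gives $\mathcal GF_n\le C_n|x|^{-\kappa'}$, and $\lambda(|x|/\ell)^{p-1}|x|^{\kappa-\kappa'}\to0$ uniformly. Finally, by (7) and (4),
$$\lambda(|x|/\ell)^{p-1}\frac B\psi\le C_n\ell^\nu|x|^{\kappa-\nu}(|x|+\sqrt\tau)^{2-d}\le C_n\ell^{[\nu(2-D)-D(d-2-\kappa)]/2}\to0.$$
This proves (9).

**Step 4: the limit.** By (7)–(9), we can choose $\tau$ so that the resulting $\ell=\ell_n$ satisfies $\ell_n\le\ell_{n-1}/2$, with $\ell_{-1}=1$, and
$$|e_{n+1}-e_n|\le2^{-n}|x|^{-2}\psi,\qquad|B-\Gamma_n|\le2^{-n}\varepsilon|x|^{-m}\lambda(|x|)^{1/2}.$$
Since $S_{n+1}-S_n=P_*+B-\Gamma_n$, the sequence $S_n$ converges locally uniformly on $\Sigma$. Its limit satisfies
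$$0\le S\le Z:=C|x|^{-m}\Big(\varepsilon\lambda(|x|)^{1/2}+\sum_{n\ge0}\theta_n\lambda(|x|/\ell_n)\Big).$$
Also $e_n\to e$ with the required bound, and $F_n\uparrow bS^p+e$.

Because $\sum\theta_n^{p-1}=\infty$, (6) gives $\|g_n\|_1\to0$. Hence $\Gamma_n\le C\|g_n\|_1|x|^{-d}\to0$, and $S=\mathcal G[bS^p+e]$.

The pointwise bounds on $Z$ follow from $\ell_n\le\ell_{n-1}/2$. To see that $Z\in X$, put $\theta_{-1}=\varepsilon$ and take $0<\eta<d/q$ small. Then $|x|^sZ\le C|x|^{-d/q}\omega(|x|)$, where
$$\omega(\rho)=\sum_{n\ge-1}\theta_n\min(\rho/\ell_n,\ell_n/\rho)^\eta .$$
This majorant is radially decreasing. Since $r>p-1$,
$$\|Z\|_X^r\le C\int_0^\infty\omega^r\,\frac{d\rho}\rho\le C\sum\theta_n^r<\infty.$$

Finally, the first pulse of stage $n$ gives $S(\ell_n^2,x)\ge c\theta_n^p\ell_n^{-m}$ for $|x|=\ell_n$. As $\kappa<m$ and $\ell_n\le2^{-n}$, the ratio $S/\psi$ is unbounded near $(0,0)$. ∎

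**Proof of Theorem 3.** Let $u\in C([0,T];X)$ be a mild solution such that
$$\langle x\rangle^{\max(\gamma,0)/(p-1)}|u|\le C\quad\text{on }[t_1,T]\times\mathbb R^d,\tag{10}$$
where $t_1<T$. We construct a solution that leaves $u$ at time $t_1$. Translate $t_1$ to $0$.

Direct differentiation gives $-\Delta\psi\ge(\kappa(d-2-\kappa)|x|^{-2}-C)\psi$. Comparison with $e^{Ct}\psi$ yields, for $t\le1$,
$$\mathcal G[|x|^{-2}\psi]\le C_0\psi,\qquad\mathcal G\psi\le C_0t\psi.$$
The function $u+S+z$ is a mild solution if
$$z=\mathcal G\big[b\big(f(u+S+z)-f(u)-S^p\big)-e\big].\tag{11}$$

We have $|f(u+S)-f(u)-S^p|\le C(|u|+S)^{p-1}\min(|u|,S)$ and $\min(|u|,S)\le C\psi$. So at $z=0$ the source in (11) is bounded by $C_1(1+|x|^{-2})\psi$.

The functions $b|u|^{p-1}$ and $b\psi^{p-1}$ are $o(|x|^{-2})$ at the origin and bounded away from it. Thus, on the set $|z|\le\Lambda\psi$, the source has Lipschitz constant at most $C_2\varepsilon^{p-1}|x|^{-2}+C_{\Lambda,\varepsilon}$, where $C_2$ is independent of $\varepsilon$ and $\Lambda$.

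Choose, in this order,
$$C_0C_2\varepsilon^{p-1}\le\tfrac14,\qquad \Lambda=4C_0C_1,\qquad C_0C_{\Lambda,\varepsilon}T'\le\tfrac14,$$
with $T'\le1$ inside the remaining lifespan of $u$. Then (11) defines a contraction of this set on $[0,T']$, in the norm $\sup|z|/\psi$.

By (C), $S+z\in C([0,T'];X)$, and it vanishes at time $0$. Since $S/\psi$ is unbounded near $(0,0)$, it does not vanish identically on any initial interval. Returning to the original time and varying $t_1$ slightly gives a continuum of distinct solutions on a common interval.

For the zero datum take $u=0$. Then $v=S+z$ is real, and its negative part satisfies $v_-\le\Lambda\psi$ and $v_-\le\mathcal G[bv_-^p]$. The contraction estimate forces $v_-=0$.

If $s\ge0$ and $r\ge1$, then by [7, Theorem 1.3(i),(v)] each $u_0\in X$ has a local mild solution in $C([0,T];X)$ with
$$\sup_{0<t<T}t^{(m-k)/2}\||x|^ku(t)\|_\infty<\infty\qquad(0\le k\le s).$$
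This solution satisfies (10) for every $t_1>0$. ∎

## 4. Proof of Theorem 4

We build a solution that is odd across the walls of many thin wedges. Within one wedge it is positive, so the comparison principle applies. In the whole space it is unstable to perturbations that break the symmetry. Deducing non-uniqueness from instability in similarity variables is the idea of Jia and Šverák [13]; see also [8], and [9] for symmetry breaking.

Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{d-2}$, with polar coordinates $(\rho,\theta)$ for $x'$. For a large integer $K$, let $\Omega=\{\rho>0,\ 0<\theta<\pi/K\}$. Put $\beta=2/(p-1)$ and $a=\gamma/(p-1)$, so that $m=a+\beta$.

Let $\Phi>0$ solve $\Phi''+\Phi^p=0$ on $(0,\pi)$ with zero boundary values. Let $\mu_1>\mu_2>\cdots$ be the Dirichlet eigenvalues of $\mathcal A=\partial_\vartheta^2+p\Phi^{p-1}$, with orthonormal eigenfunctions $\phi_j$ and $\phi_1>0$. Let $\mu_*$ be the top Neumann eigenvalue, with eigenfunction $\phi_*$. Then
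$$\mu_2<0<\mu_1<\mu_*.\tag{12}$$
Indeed, $\langle\mathcal A\Phi,\Phi\rangle>0$, so $\mu_1>0$. The function $\Phi'$ solves $\mathcal A\Phi'=0$ and has exactly one zero in $[0,\pi]$, so Sturm comparison gives $\mu_2<0$. The last inequality is the strict Dirichlet–Neumann comparison.

### Step 1. A singular stationary solution in the wedge

**Lemma 8.** *For large $K$ there is a positive $U\in C^\infty(\Omega)$, homogeneous of degree $-m$, such that $\Delta U+bU^p=0$ and, uniformly in $\Omega$,*
$$U=(1+O(K^{-2}))\,|x|^{-a}(K/\rho)^\beta\,\Phi(K\theta).\tag{13}$$

*Proof.* Put $\sinh\zeta=|x''|/\rho$ and $U=|x|^{-a}(K/\rho)^\beta w(\zeta,K\theta)$. The equation becomes
$$K^{-2}(\mathcal Dw+Qw)+w_{\vartheta\vartheta}+w^p=0,\tag{14}$$
where
$$\mathcal D=\partial_\zeta^2+\omega\partial_\zeta,\qquad\omega=2\beta\tanh\zeta+\frac{d-3}{\sinh\zeta\cosh\zeta},\qquad Q=\beta^2+\frac{a(a+2-d+2\beta)}{\cosh^2\zeta}.$$

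We need two scalar estimates. In both, $g$ is bounded and continuous, and $y\in C^2[0,\infty)$ with $y'(0)=0$.

(a) *For $k>0$, the equation $\mathcal Dy-k^2y=g$ has a unique bounded solution, and $|y|\le k^{-2}\|g\|_\infty$.*

Solve on $[0,n]$ with $y(n)=0$, apply the maximum principle, and let $n\to\infty$. Uniqueness holds because the homogeneous solution with $y(0)=1$ is increasing, and is unbounded since $\omega$ is bounded on $[1,\infty)$.

(b) *For large $k$, the solution of $\mathcal Dy+k^2y=g$ with $y(0)=0$ satisfies $|y|\le Ck^{-1}\|g\|_\infty$.*

Let $I=y'^2+k^2y^2$. Since $\omega\ge0$, we have $I'\le2|g|\sqrt I$, so $I\le\|g\|_\infty^2$ on $[0,1]$. On $[1,\infty)$ we have $0<\omega_0\le\omega\le\omega_1$. There $J=I+\omega_0yy'$ is comparable to $I$, and
$$J'\le-\omega_0I+\omega_0\omega_1|yy'|+|g|(2|y'|+\omega_0|y|)\le-\tfrac{\omega_0}2J+C\|g\|_\infty^2$$
for large $k$. This proves (b).

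Let $\mathcal Y$ be the space of bounded continuous maps from $[0,\infty)$ into $\{g\in C^1[0,\pi]:g(0)=g(\pi)=0\}$. We have $|\mu_j|\asymp j^2$ and $\|\phi_j\|_{C^1}\le Cj$. One integration by parts in $\mu_j\langle g,\phi_j\rangle=\langle g,\mathcal A\phi_j\rangle$ shows that the coefficients of $g\in\mathcal Y$ satisfy $|g_j|\le C\|g\|/j$.

Solve $(K^{-2}\mathcal D+\mu_j)y_j=g_j$, using (b) for $j=1$ and (a) for $j\ge2$. Then $|y_1|\le CK\|g\|$, and $|y_j|\le Cj^{-3}\|g\|$ for $j\ge2$. So $\mathcal Rg=\sum y_j\phi_j$ defines an operator on $\mathcal Y$ of norm $O(K)$. It is a right inverse of $K^{-2}\mathcal D+\mathcal A$. This identity holds in distributions on all of $\Omega$, including $x''=0$, because the partial sums are $C^2$ functions of $x$.

Let $N(\xi)=(\Phi+\xi)^p-\Phi^p-p\Phi^{p-1}\xi$. With $z=\xi/\Phi$ and $n(z)=(1+z)^p-1-pz$, we have $|z|\le C\|\xi\|$ and
$$\partial_\vartheta N(\xi)=\Phi^{p-1}\big[p\Phi'n(z)+n'(z)(\xi_\vartheta-z\Phi')\big].$$
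Hence, for small $\xi_1,\xi_2\in\mathcal Y$,
$$\|N(\xi_1)-N(\xi_2)\|\le C(\|\xi_1\|+\|\xi_2\|)\|\xi_1-\xi_2\|.$$

Put $\xi_0=-K^{-2}Q\,\mathcal A^{-1}\Phi$. Then $w=\Phi+\xi_0+\xi$ solves (14) if
$$\xi=-\mathcal R\big[K^{-2}\mathcal D\xi_0+K^{-2}Q(\xi_0+\xi)+N(\xi_0+\xi)\big].$$
Both $Q$ and $\mathcal DQ$ are bounded and continuous. On the ball $\|\xi\|\le K^{-2}$, the right side therefore has norm $O(K^{-3})$ and Lipschitz constant $O(K^{-1})$. Its fixed point gives (13). Smoothness follows from elliptic regularity. ∎

### Step 2. The minimal solution stays close to $U$

For continuous $0\le\varphi\le U$ on $\Omega$, let $\mathcal M\varphi$ be the increasing limit of the Picard iterates, started from $0$, for the Dirichlet problem in $\Omega$ with datum $\varphi$. By the maximum principle on bounded subdomains, $\mathcal M\varphi$ lies below every nonnegative classical supersolution with initial values at least $\varphi$.

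In particular $\mathcal M\varphi\le U$, so $\mathcal M\varphi$ is a classical solution inside $\Omega$. The map $\mathcal M$ is monotone, and it commutes with scaling and with increasing limits.

Put $\underline u=\mathcal MU$. Using (12), fix
$$4\sqrt{\mu_1}<c_0<c_1<c_2<4\sqrt{\mu_*}.$$
We claim that, for large $K$,
$$\underline u(1,x)\ge(1-Ce^{-cK})\,U(x)\qquad\text{if }\rho^2\ge c_1K.\tag{15}$$

By convexity, $U-\underline u$ is a subsolution for $\mathcal P=\partial_t-\Delta-pbU^{p-1}$. In the region $\rho^2>c_0Kt$ put
$$E=\frac{c_0^2K^2t}{8\rho^2}\le\frac{c_0K}8,\qquad\Psi_{ij}=|x|^{i-a}\rho^{-\beta-j}\phi_1(K\theta)\,e^{E-c_0K/8}\quad(i,j\in\{0,1\}).$$
We have $\rho^2E_t=c_0^2K^2/8$ and $\rho^2|\nabla E|^2=4E^2\le c_0^2K^2/16$. By (13), $\rho^2bU^{p-1}=K^2\Phi(K\theta)^{p-1}+O(1)$. Therefore
$$\rho^2\,\frac{\mathcal P\Psi_{ij}}{\Psi_{ij}}\ge\Big(\frac{c_0^2}{16}-\mu_1\Big)K^2-O(K)>0.$$

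Since $\phi_1\asymp\Phi$, there is $C_1$, independent of $K$, such that $C_1K^\beta\Psi_{00}\ge e^{E-c_0K/8}U$. For $\varepsilon>0$ let
$$\Psi=C_1K^\beta(\Psi_{00}+\varepsilon\Psi_{10}+\varepsilon\Psi_{01}).$$
Compare $U-\underline u$ with $\Psi$ on
$$\{0<t\le1,\ x\in\Omega,\ \rho^2>c_0Kt,\ \rho>1/R,\ |x|<R\},$$
where the potential is bounded. At $t=0$ and on the walls, $U-\underline u$ tends to $0$. On $\rho^2=c_0Kt$ we have $\Psi\ge U$. For large $R$, the same holds on $\rho=1/R$ and on $|x|=R$.

Thus $U-\underline u\le\Psi$. Let $R\to\infty$ and then $\varepsilon\to0$. At $t=1$ and $\rho^2\ge c_1K$ we have $E-c_0K/8\le-cK$, which proves (15).

### Step 3. Instability in the whole space

Extend $\underline u$ to $\mathbb R^d$ by odd reflections across the walls, and extend $\phi_*$ by even reflections. Fix a nonzero $\eta\in C_c^\infty(\mathbb R^d)$, independent of $\theta$ and supported in $\{c_1<\rho^2\le|y|^2<c_2\}$. Put $\phi(y)=\phi_*(K\theta)\,\eta(y/\sqrt K)$.

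Use (13) and (15), and integrate first in $\theta$. As $K\to\infty$,
$$\int\Big(pb|\underline u(1)|^{p-1}\phi^2-|\nabla\phi|^2-\frac{|y|^2}{16}\phi^2\Big)\ge K\Big(\frac{\mu_*}{c_2}-\frac{c_2}{16}-o(1)\Big)\int\phi^2.$$
Since $c_2^2<16\mu_*$, we can now fix $K$ so large that $W=\underline u(1)$ satisfies
$$\int pb|W|^{p-1}\phi^2>\int|\nabla\phi|^2+\Big(\frac{|y|^2}{16}+\frac d4\Big)\phi^2.\tag{16}$$

### Step 4. Removing the singular axis

Choose $0\le\eta_n\in C_c^\infty(\Omega\cap S^{d-1})$ with $\eta_n\le1-1/n$ and $\eta_n\uparrow1$. Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\varphi_n=\eta_n(x/|x|)\,\chi_0(|x|/n)\,U.$$
Then $\mathcal M\varphi_n\uparrow\underline u$ in $\Omega$. Let $u_0$ and $u$ be the odd extensions of $\varphi_n$ and $\mathcal M\varphi_n$. By monotone convergence, we can fix $n$ so that $W=u(1)$ still satisfies (16).

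To bound $u$ we use a concave truncation in the spirit of [4]. Since $m<d$, we can define
$$H=A\,e^{t\Delta}\big(|x|^{-m}1_{|x|<3n}\big),\qquad \bar u=(U^{1-p}+H^{1-p})^{-1/(p-1)}.$$
As a function of $(U,H)$, this expression is concave, with $\partial\bar u/\partial U=(\bar u/U)^p$. Hence, in $\Omega$,
$$(\partial_t-\Delta)\bar u\ge(\bar u/U)^p\,bU^p=b\bar u^p.$$

On the support of $\varphi_n$ we have $U\le C|x|^{-m}$. So $\bar u(0)\ge(1-1/n)U\ge\varphi_n$ there, once $A$ is large. It follows that $|u|\le H$, and $u$ satisfies (1).

The function $bH^p$ is integrable on $(0,1)\times\mathbb R^d$. For $t$ bounded away from $0$, it is at most $C(1+|x|^{\min(\gamma,0)})$. By the method of images, $u$ is a mild solution on $\mathbb R^d$. It is continuous away from $(0,0)$, and $W(0)=0$ by oddness.

For $t\le1$ we have $t^{m/2}\varphi_n(\sqrt t\,\cdot)\ge\varphi_n$. Put $v(\tau,y)=t^{m/2}u(t,\sqrt t\,y)$, where $\tau=\log t$. Scaling and monotonicity of $\mathcal M$ give
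$$|W(y)|\le|v(\tau,y)|\le C\langle y\rangle^{-m}\qquad(\tau\le0).\tag{17}$$

### Step 5. A continuum of solutions

In similarity variables the equation is $v_\tau=Lv+bf(v)$, where $L=\Delta+\frac12y\cdot\nabla+\frac m2$. With $\Lambda=e^{-|y|^2/8}$,
$$\Lambda^{-1}L(\Lambda\phi)=\Delta\phi-\Big(\frac{|y|^2}{16}+\frac d4-\frac m2\Big)\phi.$$

For small $\delta_0\in(0,1)$, inequality (16) remains true with $pb|W|^{p-1}$ replaced by the bounded potential $V_0=pb(|W|-\delta_0)_+^{p-1}$. Hence, on every large ball $B$ centred at $0$, the operator $L+V_0$ has a principal Dirichlet eigenvalue $\lambda_0>0$, with eigenfunction $\phi_B>0$.

Fix $0<\delta\le\delta_0$. For $j\in\mathbb N$ and $0\le\varepsilon\le\delta$, solve on $[-j,0]$
$$w_\tau=Lw+b\big(f(v+\bar w)-f(v)\big),\qquad\bar w=\min(w_+,\delta\Lambda),\qquad w(-j)=\varepsilon\Lambda.$$
The source is nonnegative. By (17), it is Lipschitz in $w$ with constant $\bar V=Cb\langle y\rangle^{-2-\gamma}$. As $\gamma>-2$, this function lies in $L^\varrho+L^\infty$ for some $\varrho>d/2$. Duhamel's formula in the original variables therefore gives a bounded continuous solution $w\ge0$, depending continuously on $\varepsilon$.

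Take $B$ so large that also $L\Lambda+\bar V\Lambda\le0$ outside $B$. By the intermediate value theorem, we can choose $\varepsilon$ so that the solution $w_j$ satisfies
$$\max_{[-j,0]\times\overline B}w_j/\Lambda=\delta.$$
The maximum principle outside $B$ gives $w_j\le\delta\Lambda$ everywhere. So the truncation is inactive. By (17), the source is then at least $V_0w_j$.

Let the maximum be attained at $(\tau_j,y_j)$. Parabolic Hölder estimates show that the $w_j$ are equicontinuous, locally in $y$ and uniformly in $\tau\in[-j,0]$. Thus $w_j(\tau_j)\ge c$ on a ball of fixed radius about $y_j$.

If $\tau_j\le-1$, positivity of the heat kernel gives $w_j(\tau_j+1)\ge c'\phi_B$ on $B$, with $c'>0$ independent of $j$. Comparison in $B$ then yields
$$\delta\ge w_j(0)\ge c'e^{\lambda_0(-\tau_j-1)}\phi_B.$$
So the times $\tau_j$ are bounded. A subsequence of $w_j$ therefore converges locally uniformly to a function $w^\delta$ on $(-\infty,0]\times\mathbb R^d$ with
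$$0\le w^\delta\le\delta\Lambda,\qquad\max w^\delta/\Lambda=\delta.$$

Set
$$u^\delta(t,x)=u(t,x)+t^{-m/2}w^\delta(\log t,x/\sqrt t).$$
These functions are distinct for distinct $\delta$. They and their approximations satisfy (1) uniformly, and $u^\delta$ is continuous away from $(0,0)$.

In the original variables, the perturbation inserted at time $e^{-j}$ has $L^1$ norm $O(e^{-j(d-m)/2})$, which tends to $0$. Dominated convergence in Duhamel's formula now shows that each $u^\delta$ is a mild solution with datum $u_0$.

The assertions about function spaces follow from (1) and (C), with $Z=C|x|^{-m}e^{-|x|}$. ∎

## 5. Proof of Theorem 1

Theorem 2 gives uniqueness when $h<m$, and when $h=m$ and $r\le p-1$. If $h>m$, then $m<d$, and Theorem 4 gives non-uniqueness. It remains to treat $h=m$ with $r>p-1$; here $p>p_F$ because $h<d$.

* If $p<p^*$, apply Theorem 3.
* If $p=p^*$ and $q\ge p$, apply (K3). If $p=p^*$ and $q<p$, apply (K3) in $L^{p,r}_{m-d/p}$, which embeds in $X$ by Hölder's inequality.
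* If $p>p^*$, then $q>p$, and (K2) gives uniqueness. For $s<0$ the inequality $q>p$ was assumed. For $s\ge0$ we have $ps\ge\gamma$, so $pd/q=m+2+\gamma-ps<d$.

For the last assertion, take $\gamma=s=0$ and $r=q$. Note that $q_c>p-1$, and that $q_c>p$ exactly when $p>d/(d-2)$. ∎
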